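# First-order bias and step-size-uniform mixing for the subgradient Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frühwirth and Habring proved that, for a strongly convex potential with linearly growing subgradients, the subgradient and proximal-gradient Langevin algorithms with step $h$ have Wasserstein bias $O(h^{1/2})$. Under the same assumptions we prove that the bias is $O(h)$, with no logarithmic factor and with an explicit coefficient. We also prove that the subgradient algorithm mixes at the optimal rate. Finally we remove convexity: for every dissipative potential whose a.e. gradient grows at most linearly, the bias has order exactly $h$, and we compute its leading term.

## 1. Results

Let $\pi\propto e^{-U}$ be a probability measure on $\mathbb R^d$, and let $b$ be a Borel function equal to $\nabla U$ a.e. We study
$$X_{k+1}=X_k-h\,b(X_k)+\sqrt{2h}\,Z_{k+1},\qquad Z_k\ \text{i.i.d. }N(0,I).\tag{1}$$
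Write $Q$ for its kernel and $\pi_h$ for its invariant law. The assumption of Frühwirth and Habring [1] is the following.

**(A)** $U$ is $m$-strongly convex with minimizer $x^*$, and $|\xi|\le G+L|x-x^*|$ for all $\xi\in\partial U(x)$. Also $b(x)\in\partial U(x)$ for all $x$.

We put $M=G+L\sqrt{d/m}$.

### Previous results

- Under (A), [1] proves $W_2(\pi_h,\pi)=O(h^{1/2})$ for (1) and for a proximal-gradient scheme, extending [2]; see also [3]. It proves geometric ergodicity of (1) with a per-step rate that is exponentially small in $1/h$. Polynomial mixing bounds are known for the projected algorithm with a convex Lipschitz potential [4].
- For smooth potentials with $mI\preceq\nabla^2U\preceq LI$, Pedrotti and Whalley [5] prove $\sqrt m\,W_2(\pi_h,\pi)\le 6hL\sqrt d$.
- The best nonsmooth result we know is due to Xin and Zhang [6], improving their earlier order $3/4$ [7]. For a smooth strongly convex function plus a convex, globally Lipschitz one, the Moreau–Yosida algorithm MYULA has bias $\widetilde O(h)$ relative to the smoothed target. The bound has logarithmic factors in the smoothing parameter, and each step uses an exact proximal map.
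- For nonsmooth potentials that are semiconvex and strongly convex at infinity, the known $W_2$ rates are $h^{1/8}$ for (1) [8] and $h^{1/4}$ for a tamed variant [9].
- For bounded measurable drifts on a finite time interval, [10] proves weak order $1/2$. It reaches order one, up to a logarithm, under extra regularity of the drift.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. If (A) holds and $hM^2\le c$, then (1) has a unique invariant law $\pi_h$, and:

(a) For every law $\nu$ with finite second moment and all $k\geq0$,
$$\sqrt m\,W_2(\nu Q^k,\pi_h)+d_{TV}(\nu Q^k,\pi_h)\le Ce^{-cmhk}\big(1+\sqrt m\,W_2(\nu,\pi_h)\big).$$

(b) $\sqrt m\,W_2(\pi_h,\pi)\le ChM^2$.

Started at $x^*$ with $h\asymp\varepsilon/M^2$, the chain therefore reaches accuracy $\sqrt m\,W_2\le\varepsilon\le1$ after
$$O\Big(\frac{M^2}{m\varepsilon}\log\frac{2d}{\varepsilon}\Big)$$
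subgradient evaluations. Gaussian targets show that the rate $mh$ is optimal. Section 7 shows that, for fixed $m,L$ and $d=2$, the factor $M^2$ cannot be replaced by $o(M^2)$.

**Corollary 2.** Let $U=F+\varphi$ have minimizer $x^*$. Suppose $F$ is $m$-strongly convex with $L$-Lipschitz gradient, and $\varphi$ is convex with subgradients bounded by $G+L|x-x^*|$. Let $\varphi_\lambda$ be the Moreau envelope and $\pi^\lambda\propto e^{-F-\varphi_\lambda}$.

(a) If $(h+\lambda)M^2\le c$, the invariant law $\pi_{h,\lambda}$ of MYULA, that is, of (1) for $F+\varphi_\lambda$, satisfies
$$\sqrt m\,W_2(\pi_{h,\lambda},\pi^\lambda)\le ChM^2,\qquad \sqrt m\,W_2(\pi_{h,\lambda},\pi)\le C(h+\lambda)M^2 .$$

(b) If $hM^2\le c$, the invariant law $\pi_h^{\rm prox}$ of the scheme $X_{k+1}=\operatorname{prox}_{h\varphi}(X_k-h\nabla F(X_k)+\sqrt{2h}Z_{k+1})$ satisfies $\sqrt m\,W_2(\pi_h^{\rm prox},\pi)\le ChM^2$.

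**Theorem 3.** Let $U$ be locally Lipschitz, and suppose that for some $a,A>0$ and all $x$,
$$|b(x)|\le A(1+|x|),\qquad x\cdot b(x)\ge a|x|^2-A .$$
There are $h_0,c,C>0$, depending only on $a,A,d$, such that for $h\le h_0$ the chain has a unique invariant law and
$$W_2(\nu Q^k,\pi_h)\le Ce^{-chk}(1+W_2(\nu,\pi_h)),\qquad W_2(\pi_h,\pi)\le Ch .$$
For every $f\in C_b^2$,
$$\lim_{h\to0}\frac{\pi_h(f)-\pi(f)}h=\frac12\pi(\nabla U\cdot\nabla f)-\frac14\operatorname{Cov}_\pi(|\nabla U|^2,f).\tag{2}$$
Moreover, $\liminf_{h\to0}W_2(\pi_h,\pi)/h>0$ for every such $U$.

Compared with [6], these results remove the logarithms, the global Lipschitz assumption, the composite structure and the proximal map. Theorem 3 also removes convexity. We compare with [6] only in the hypotheses and the order in $h$. For smooth potentials, [5] has better dependence on $d$ and $L/m$ than Theorem 1.

### Method and tools

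We use a Poisson equation, as in the smooth theory [11, 12] and in [5, 6, 7]. The main step is to invert the averaged heat operator exactly. The stationary equation of the chain then becomes a small perturbation of that of the diffusion, and only two derivatives of the Poisson solution are needed. The mixing proof adapts reflection coupling with a discontinuous concave cost [13] and the Harris argument of [14].

Matrix norms are Hilbert–Schmidt unless marked otherwise, and operators act componentwise. We write $\pi$ also for the density, and $C_P$ for the Poincaré constant. Constants $c,C$ are absolute unless stated otherwise. We use three published facts.

**(F1)** (Peyre [15].) $W_2(\mu,\pi)\le2\sup\{\mu(f)-\pi(f):\pi(|\nabla f|^2)\le1\}$. In particular, $W_2^2(\mu,\pi)\le4C_P(\pi)\chi^2(\mu|\pi)$.

**(F2)** ([16, Ch. 4].) If $U$ is $1$-strongly convex, then $C_P(\pi)\le1$. If $U$ is smooth and convex, its Langevin semigroup satisfies $2t|\nabla P_tf|^2\le P_t(f^2)$. For any $\pi$, any $1$-Lipschitz $f$ and $0\le\theta\le C_P(\pi)^{-1/2}$, we have $\pi(e^{\theta(f-\pi(f))})\le C$.

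**(F3)** (E. Milman [17, Thm. 5.5], with the equivalence of Cheeger and Poincaré constants for log-concave measures.) If $\pi,\tilde\pi$ are log-concave and $d_{TV}(\pi,\tilde\pi)\le1/2$, then $C_P(\tilde\pi)\le C\,C_P(\pi)$.

Since $Q$ has a positive transition density, it strictly decreases the total variation of a finite signed measure whose positive and negative parts are both nonzero. Hence an invariant finite signed measure of mass one is a probability measure, and there is at most one.

## 2. An exact identity for Lipschitz potentials

Let $H_t=e^{t\Delta}$ and $Tx=x-hb(x)$, so that $Qu=(H_hu)\circ T$. Put
$$\bar H=\int_0^1H_{sh}\,ds,\qquad \hat H=\int_0^1sH_{sh}\,ds,\qquad E=\bar H-H_h .$$
Integration in $s$ gives
$$h\Delta\bar H=H_h-I,\qquad (I-h\Delta)\bar H=I+E,\qquad E=-h\Delta\hat H.\tag{3}$$

**Lemma 4.** There is an absolute $c_0\in(0,1)$ with the following property. Let $V$ be Lipschitz with $h\operatorname{Lip}(V)^2\le c_0$, and let $\|\cdot\|_V$ be the norm of $L^2(e^{-V}dx)$. Then $E$ has norm at most $1/2$ on this space. The operators
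$$N=\sum_{j\ge0}(-E)^j,\qquad B=N(I-h\Delta)H_h,\qquad D=N(\hat H+E)$$
are bounded, commute with derivatives, and satisfy $B\bar H=H_h$ and $B-I=h\Delta D$. Moreover:

(a) $\|Du\|_V+\sqrt h\,\|\nabla Du\|_V\le C\|u\|_V$.

(b) $\|(B-I)u\|_V+\|(D-\tfrac12)u\|_V\le C\sqrt h\,\|\nabla u\|_V$.

(c) $\|(Bu)(\cdot+y(\cdot))\|_V\le C\|u\|_V$ for every measurable $y$ with $|y|\le\sqrt h$.

*Proof.* We start with Davies' weighted energy estimate [18]. For $0\le u\in C_c^\infty$, $u_t=H_tu$ and $p\in\{4/3,2\}$,
$$\frac d{dt}\int u_t^pe^{-V}=p\int\big(u_t^{p-1}\nabla u_t\cdot\nabla V-(p-1)u_t^{p-2}|\nabla u_t|^2\big)e^{-V}\le\frac{p\operatorname{Lip}(V)^2}{4(p-1)}\int u_t^pe^{-V}.$$
So for $t\le h$, the operator $H_t$ has norm at most $C$ on $L^p(e^{-V})$.

Put $u^\sharp_t=(H_t|u|^{3/2})^{2/3}$. The case $p=4/3$ gives $\|u_t^\sharp\|_V\le C\|u\|_V$. Hölder's inequality against the Gaussian kernel gives
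$$|\nabla H_tu|\le Ct^{-1/2}u_t^\sharp,\qquad |H_{h/2}u(x+y)|\le Cu^\sharp_{h/2}(x)\quad(|y|\le\sqrt h).\tag{4}$$
Only one-dimensional Gaussian moments enter, so these constants are absolute. Thus
$$\|\nabla H_tu\|_V\le Ct^{-1/2}\|u\|_V,\qquad \|H_t\operatorname{div}F\|_V\le Ct^{-1/2}\|F\|_V,\tag{5}$$
where the second bound is the dual of the first for $-V$.

Let $P_t^V$ be the self-adjoint contraction semigroup generated by $\Delta-\nabla V\cdot\nabla$. By Duhamel's formula and (5),
$$H_t-P_t^V=\int_0^tP^V_{t-s}(\nabla V\cdot\nabla H_s)\,ds$$
has norm at most $C\sqrt{c_0}$. For $\lambda\ge0$,
$$\int_0^1e^{-s\lambda}ds-e^{-\lambda}=\int_0^1s\lambda e^{-s\lambda}ds\in[0,1/e].$$
The spectral theorem now gives $\|E\|\le1/e+C\sqrt{c_0}\le1/2$ for small $c_0$. The series for $N$ also converges in the weighted Sobolev spaces, so $N$ commutes with derivatives. The two identities follow from (3).

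Part (a) follows by integrating (5) in time. In the same way,
$$\|hD\operatorname{div}\nabla u\|_V+\|(H_t-I)u\|_V\le C\sqrt h\,\|\nabla u\|_V\qquad(t\le h).$$
This proves (b), because $D-\frac12=N(\hat H-\frac12+\frac12E)$. Finally, $B=H_{h/2}B'$ with $B'=N(I-h\Delta)H_{h/2}$, and $B'$ is bounded by (5). So (4) gives (c). ∎

We now work in the following setting.

**(S)** $U$ is Lipschitz, $C_P(\pi)<\infty$, and $w:\mathbb R^d\to[1,K]$ is Lipschitz with $|b|\le w$ and $|\nabla w|\le w$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$, and let $\mathcal L=\Delta-b\cdot\nabla$. If $25hK^2\le c_0$, Lemma 4 applies to the weights $\pi$, $w^2\pi$, $w^4\pi$ and $1/\pi$.

For Lipschitz $V$ and $\psi\in C_c^\infty$, two integrations by parts give
$$\|\nabla^2\psi\|_V^2=\int\big(\Delta\psi\,(\Delta\psi-\nabla V\cdot\nabla\psi)+\nabla^2\psi[\nabla V,\nabla\psi]\big)e^{-V},$$
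and hence
$$\|\nabla^2\psi\|_V\le C\big(\|\Delta\psi\|_V+\||\nabla V|\,|\nabla\psi|\|_V\big).\tag{6}$$
By cutoff and mollification, $\psi\in H^1(\pi)$ and $\Delta\psi\in L^2(\pi)$ imply $\psi\in H^2(\pi)$. So the domain of $\mathcal L$ is $H^2(\pi)$, in which $C_c^\infty$ is dense. By the Poincaré inequality, $\mathcal L$ maps this domain onto the mean-zero functions.

For $\psi\in H^2(\pi)$ define
$$S\psi(x)=\int_0^1(1-s)\,(B\nabla^2\psi)(x-shb(x))[b(x),b(x)]\,ds,$$
$$\mathcal R\psi=b\cdot(B-I)\nabla\psi-hS\psi,\qquad \Theta(\psi)=\pi\big((B-I)(b\cdot\nabla\psi)\big).$$
Since $hw\le\sqrt h$, Lemma 4(b,c) gives, for $j=0,1,2$,
$$\|w^{j-2}S\psi\|\le C\|w^j\nabla^2\psi\|,\qquad \|w^{j-1}\mathcal R\psi\|\le C\sqrt h\,\|w^j\nabla^2\psi\|.\tag{7}$$

**Proposition 5.** There is an absolute $c_1\in(0,c_0/25]$ with the following property. Assume (S). Suppose $\|\nabla^2\psi\|\le\Lambda\|\mathcal L\psi\|$ on $H^2(\pi)$, where $\Lambda\ge1$ and $h\Lambda^2K^2\le c_1$. Then $Q$ has an invariant law $g\pi$ with
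$$\|g\|\le2,\qquad\|g-1\|\le C\Lambda\sqrt h\,\|w\|.$$
If $f=\mathcal L\psi\in H^1(\pi)$, then
$$\langle g,f\rangle=h\,\pi(b\cdot D\nabla f)+\Theta(\psi)-h\,\pi(S\psi)+\langle g-1,\mathcal R\psi\rangle,\tag{8}$$
and consequently
$$|\langle g,f\rangle|\le|\Theta(\psi)|+Ch\|w\|\big(\|\nabla f\|+\Lambda\|w\nabla^2\psi\|\big).\tag{9}$$

*Proof.* Let $u\in L^2(\pi)$ and $\psi=\bar Hu$. Then $h\Delta\psi=H_hu-u$, so $\psi\in H^2(\pi)$. Also $B\psi=H_hu$ is smooth. Taylor's formula gives
$$Qu-u=(B\psi)\circ T-B\psi+h\Delta\psi=h(\mathcal L\psi-\mathcal R\psi).\tag{10}$$

Define $\mathcal Af=\mathcal R\mathcal L^{-1}(f-\pi(f))$. By (7) with $j=0$,
$$\|\mathcal A\|\le C\Lambda K\sqrt h\le\tfrac12,\qquad\|\mathcal A^*1\|\le C\Lambda\sqrt h\,\|w\|.$$
So $g=(I-\mathcal A^*)^{-1}1$ satisfies the stated bounds, and $\langle g,f-\mathcal Af\rangle=\pi(f)$ for all $f\in L^2(\pi)$. Taking $f=1$ gives $\pi(g)=1$. Taking $f=\mathcal L\psi$ gives $\langle g,\mathcal L\psi\rangle=\langle g,\mathcal R\psi\rangle$. By (10), $g\pi$ is invariant, and so it is a probability measure.

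Using $\pi(b\cdot F)=\pi(\operatorname{div}F)$ twice, and $\Delta\psi=f+b\cdot\nabla\psi$, we get
$$\pi(b\cdot(B-I)\nabla\psi)=\pi((B-I)\Delta\psi)=h\,\pi(b\cdot D\nabla f)+\Theta(\psi).$$
This proves (8). Then (9) follows from Lemma 4(a) and (7) with $j=1$. ∎

## 3. The convex estimate

**Proposition 6.** Assume (S) with $U$ convex, $hK^2\le c_1$ and $hd\le1$. Suppose that for some $M\ge1$ and $C_*$,
$$w\ge M,\quad|\nabla w|\le M,\quad C_P(\pi)\le C_*,\quad\|wf\|\le C_*M(\|f\|+\|\nabla f\|)\ \text{ for } f\in H^1(\pi).\tag{11}$$
Then $Q$ has an invariant law $g\pi$ with $\|g\|\le2$ and $W_2(g\pi,\pi)\le ChM^2$. Here and in the proof, $C$ depends only on $C_*$.

*Proof.* By (F1), the Wasserstein bound follows from
$$|\langle g-1,f\rangle|\le ChM^2\|\nabla f\|\qquad(f\in H^1(\pi)).\tag{12}$$

*Step 0: smoothing.* Mollify $U$ at scale $r$ and replace $w$ by $\min(w+Mr,K)$. The ratio of the new density to $\pi$ tends to $1$ uniformly as $r\to0$, so the hypotheses persist with $2C_*$. The mollified gradients converge a.e., so $Q_ru\to Qu$ in $L^2(\pi)$ for bounded $u$. Any weak $L^2(\pi)$ limit of the densities $g_r$ therefore gives an invariant law of $Q$, and it inherits (12) and $\|g\|\le2$. So we may assume that $b$ is smooth with bounded derivatives. No bound below depends on those derivatives.

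Taking $f=1$ and then $f=w$ in (11) gives $\|w\|\le CM$ and $\|w^2\|\le CM^2$.

*Step 1: Bochner's formula.* For $\psi\in C_c^\infty$, $v=\nabla\psi$ and $f=\mathcal L\psi$,
$$\Gamma:=|\nabla^2\psi|^2+\nabla^2U[v,v]=\tfrac12\mathcal L|v|^2-v\cdot\nabla f .$$
Hence $\pi(\Gamma)=\|f\|^2$, and
$$J^2:=\pi(w^2\Gamma)=\pi\big(w^2f^2+2wf\,\nabla w\cdot v-2w\,\nabla^2\psi[\nabla w,v]\big).$$
Both identities extend to $H^2(\pi)$ by density. The first shows that Proposition 5 applies with $\Lambda=1$. The second gives $J\le C(\|wf\|+M\|v\|)$.

Now fix $f$ with $\pi(f)=0$ and $\|\nabla f\|\le1$, and let $\psi=\mathcal L^{-1}f$. The Poincaré inequality gives $\|f\|+\|v\|\le C$, so $J\le CM$. By (9), it remains to prove $|\Theta(\psi)|\le ChM^2$.

Since $D$ is symmetric for Lebesgue measure, its adjoint in $L^2(\pi)$ is $D^*u=\pi^{-1}D(\pi u)$. Let $\sigma=D^*b$, so that $\|\sigma\|\le CM$. Then
$$\Theta(\psi)=h\,\pi\big(b\cdot D\nabla(b\cdot v)\big)=h\,\langle\sigma,\nabla^2\psi\,b+\nabla^2U\,v\rangle .$$
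Put $\mathcal T(u)=\pi(w^{-2}|u|^2\Delta U)$. Since $0\preceq\nabla^2U\preceq(\Delta U)I$, Cauchy–Schwarz gives
$$|\Theta(\psi)|\le hJ\big(\|\sigma\|+\mathcal T(\sigma)^{1/2}\big).$$
It suffices to show $\mathcal T(\sigma)\le CM^2$.

*Step 2: approximating $b$.* Let $P_t=e^{t\mathcal L}$ and $b_0=P_hb$. In time $t\le h$, the mean squared displacement of the diffusion is at most $2h^2K^2+4hd\le C$. Since $w(y)\le w(x)(1+|x-y|)$, we get $P_t(w^2)\le Cw^2$. Thus $|b_0|\le Cw$, and
$$\mathcal T(b_0)\le C\pi(\Delta U)=C\|b\|^2\le CM^2 .$$

Applying (F2) to $e\cdot b$ for unit vectors $e$ gives $|\nabla P_tb|_{\rm op}\le Cw/\sqrt t$. As $\nabla b=\nabla^2U\succeq0$,
$$\langle b,b-b_0\rangle=\int_0^h\langle\nabla^2U,\nabla P_tb\rangle\,dt\le C\sqrt h\,\pi(w\Delta U)=C\sqrt h\,\pi(w|b|^2-b\cdot\nabla w)\le C\sqrt h\,M^3 .$$
Put $r_*=h^{1/4}M^{3/2}$. The spectral theorem and the inequality $(1-e^{-\lambda})^2+\lambda e^{-2\lambda}\le2(1-e^{-\lambda})$ yield
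$$\|b-b_0\|+\sqrt h\,\|\nabla b_0\|\le Cr_* .$$
Since $\sqrt h\,M^2\le r_*$, we also have
$$\|\pi^{-1}\nabla(\pi b_0)\|\le\|\nabla b_0\|+C\|w^2\|\le Cr_*/\sqrt h .$$

*Step 3: the remainder.* Let $u=\sigma-\frac12b_0$, so that
$$\pi u=D(\pi(b-b_0))+(D-\tfrac12)(\pi b_0).$$
Apply Lemma 4(a,b) with the weight $1/\pi$. For the gradient of the second term, commute $\nabla$ with $D-\frac12$. This gives $\|u\|\le Cr_*$ and $\|\pi^{-1}\nabla(\pi u)\|\le Cr_*/\sqrt h$. As $|b|\le h^{-1/2}$, it follows that $\|\nabla u\|\le Cr_*/\sqrt h$.

Integration by parts now gives
$$\mathcal T(u)=\pi\big(w^{-2}|b|^2|u|^2-b\cdot\nabla(w^{-2}|u|^2)\big)\le3\|u\|^2+\frac2M\|u\|\,\|\nabla u\|\le\frac{Cr_*^2}{M\sqrt h}=CM^2 .$$
Hence $\mathcal T(\sigma)\le CM^2$, which proves (12). ∎

## 4. Mixing: proof of Theorem 1(a)

The substitution $x\mapsto\sqrt m(x-x^*)$ replaces $h$ by $mh$ and preserves $\alpha:=hM^2$. So assume $m=1$ and $x^*=0$. Then $L\ge1$, $M\ge\sqrt d$ and $|b(x)|\le M(1+|x|/\sqrt d)$. Define
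$$\mathcal V(x)=1+|x|^2/d,\qquad \Omega(x,y)=|x-y|^2+\mathcal V(x)+\mathcal V(y),\qquad \rho^2=1_{x\ne y}\,\Omega .$$
The function $\rho$ is a metric, being the $\ell^2$ combination of the metrics $|x-y|$ and $(1_{x\ne y}(\mathcal V(x)+\mathcal V(y)))^{1/2}$. Let $\mathcal W(\mu,\nu)^2$ be the infimum of $\mathbb E\rho^2$ over couplings. Then $\mathcal W$ satisfies the triangle inequality and dominates $W_2$ and $d_{TV}$. We prove
$$\mathcal W(\mu Q^k,\nu Q^k)\le Ce^{-chk}\,\mathcal W(\mu,\nu).\tag{13}$$

For $\alpha\le1/8$, strong convexity and $h|b|^2\le2\alpha\mathcal V$ give
$$|Tx|^2\le(1-h)|x|^2+h,\qquad Q\mathcal V\le(1-h)\mathcal V+4h,\tag{14}$$
$$|Tx-Ty|^2\le(1-2h)|x-y|^2+4h\alpha(\mathcal V(x)+\mathcal V(y)).\tag{15}$$

Couple two chains $X_k,Y_k$ as follows. At each step apply $T$ to both. Then add the noise by running Brownian motions that are mirror images until the paths meet, and equal afterwards. Once the chains meet, they stay together.

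Let $\beta_s$ be the position at time $1$ of a standard Brownian motion started at $s\geq 0$ and absorbed at $0$. The new distance has the law of $\sqrt{8h}\,\beta_s$ with $s=|Tx-Ty|/\sqrt{8h}$. Write $\Omega_k=\Omega(X_k,Y_k)$. Since $\mathbb E\beta_s^2\le s^2+1$,
$$\mathbb E[\Omega_{k+1}\mid\mathcal F_k]\le(1-h/2)\Omega_k+16h,\qquad \mathbb E\Omega_k\le e^{-kh/2}\Omega_0+32.\tag{16}$$

**Lemma 7.** There are absolute $\eta,c\in(0,1)$ such that for all $s>0$,
$$\mathbb E\big[1_{\beta_s>0}(\beta_s^2+\eta)^{1/4}\big]\le\sqrt s-c\min(s^{1/2},s^{-3/2}).$$

*Proof.* For $s\le1$ we have $\mathbb P(\beta_s>0)\le0.8s$ and $\mathbb E\beta_s=s$. So $\mathbb E\sqrt{\beta_s}\le0.9\sqrt s$ by Cauchy–Schwarz. For $s\ge1$, apply Itô's formula to the square root until the exit from $(s-\frac12,s+\frac12)$, and use the supermartingale property afterwards. This gives $\mathbb E\sqrt{\beta_s}\le\sqrt s-cs^{-3/2}$.

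Next, $(\beta^2+\eta)^{1/4}-\sqrt\beta\le\eta^{1/4}\min(1,\beta^{-3/2})$. The mean of $1_{\beta_s>0}\min(1,\beta_s^{-3/2})$ is at most $s$ for $s\le1$. By Chebyshev's inequality it is at most $(s/2)^{-3/2}+4s^{-2}$ for $s\ge1$. Choosing $\eta$ small finishes the proof. ∎

Let $r_k=|X_k-Y_k|$ and $\phi(r)=1_{r>0}(r^2+8\eta h)^{1/4}$. Let $\kappa\ge256$ be a large absolute constant, and assume $\alpha\le2\eta/\kappa$.

If $r_k>0$ and $\Omega_k\le\kappa$, then (15) gives $|TX_k-TY_k|\le\phi(r_k)^2$. The law of $\beta_s$ increases stochastically with $s$. Lemma 7 with $s=\phi(r_k)^2/\sqrt{8h}\ge\sqrt\eta$ therefore gives
$$\mathbb E[\phi(r_{k+1})\mid\mathcal F_k]\le\phi(r_k)-ch\,\phi(r_k)^{-3}\le\phi(r_k)-c'h\kappa^{-3/4}.$$

Let $n=\lceil\kappa^{7/8}/h\rceil$ and start from $x\ne y$. First suppose $\Omega_0\le256$. Let $\tau$ be the first time that $r_k=0$ or $\Omega_k>\kappa$. Optional stopping gives $h\,\mathbb E\tau\le C\kappa^{3/4}$. Optional stopping in (16) gives
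$$\mathbb P\big(\max_{k\le n}\Omega_k>\kappa\big)\le(256+16nh)/\kappa .$$
Hence $\mathbb P(X_n\ne Y_n)\le C\kappa^{-1/8}$. By (16) again, for large $\kappa$,
$$\mathbb E\rho(X_{2n},Y_{2n})^2\le\mathbb E\big[1_{X_n\ne Y_n}(e^{-nh/2}\Omega_n+32)\big]\le288e^{-nh/2}+C\kappa^{-1/8}\le\tfrac12\le\tfrac14\rho(x,y)^2.$$
If instead $\Omega_0>256$, the bound $\frac14\rho(x,y)^2$ follows directly from (16).

So $Q^{2n}$ contracts $\mathcal W$ by the factor $1/2$, and $2nh\le C$. Also, (16) gives $\mathbb E\rho(X_k,Y_k)^2\le17\rho(x,y)^2$ for all $k$. This proves (13).

By (13), the sequence $\delta_0Q^k$ is Cauchy in total variation. Its limit $\pi_h$ is invariant, and $\pi_h(\mathcal V)\le4$ by (14). Since $\mathcal V(x)\le2\mathcal V(y)+2|x-y|^2$, we have $\mathcal W(\nu,\pi_h)^2\le3W_2(\nu,\pi_h)^2+12$. Theorem 1(a) follows. ∎

## 5. Truncation: proofs of Theorem 1(b) and Corollary 2

We replace $U$ by a Lipschitz potential $\tilde U$ that equals $U$ on $\{|x|\le R\}$. Tildes mark the corresponding objects. Let $\hat x$ be the projection of $x$ onto this ball, and note that $\operatorname{div}\hat x\le d$. If $\hat x\cdot\tilde b\ge a|\hat x|^2-A$, then integration by parts gives, with norms in $L^2(\tilde\pi)$,
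$$a\,\||\hat x|f\|^2\le(A+d)\|f\|^2+2\,\||\hat x|f\|\,\|\nabla f\|.\tag{17}$$

**Lemma 8.** Let $h\le1$. Suppose (13) holds and $\pi_h$ has a finite second moment. Suppose also that:

- $|Tx|^2$ and $|\tilde Tx|^2$ are at most $|x|^2+C_*h$ a.e.;
- $C_P(\tilde\pi)\le C_*$ and $\tilde\pi(|x|)\le C_*\sqrt d$;
- $\tilde\mu=g\tilde\pi$ is $\tilde Q$-invariant, with $\|g\|_{L^2(\tilde\pi)}\le2$.

Then $W_2(\tilde\mu,\pi_h)\le Ce^{-cR}$ whenever $R\ge C\sqrt d$. The constants depend only on $C_*$ and those in (13).

*Proof.* Choose $n\le C/h$ such that $Q^n$ contracts $\mathcal W$ by $1/2$. The triangle inequality gives
$$\mathcal W(\tilde\mu,\pi_h)\le2\,\mathcal W(\tilde\mu\tilde Q^n,\tilde\mu Q^n).$$

Put $[x]=(d+|x|^2)^{1/2}$ and $\Psi=e^{\theta[x]}$, where $\theta=\frac12\min(1,C_*^{-1/2})$. By Cauchy–Schwarz and (F2), $\tilde\mu(\Psi)\le e^{C\sqrt d}$. Since $\Delta\Psi\le2\sqrt d\,\Psi$ and $\Psi\circ T\le e^{Ch}\Psi$, we have $Q\Psi\le e^{Ch\sqrt d}\Psi$.

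Run both chains with the same noise from the same point of law $\tilde\mu$. All laws have densities, so null sets play no role. The chains agree up to and including the first time $\tau$ at which $|X_k|\ge R$.

We have $\rho(x,y)^2\le3([x]^2+[y]^2)$, and a step of either chain increases the conditional mean of $[x]^2$ by at most $Chd$. Hence
$$\mathbb E\rho(X_n,\tilde X_n)^2\le C\,\mathbb E\big[[X_\tau]^2;\tau<n\big]\le Ce^{-\theta R/2}\,\mathbb E\Psi(X_{\tau\wedge n})\le Ce^{C\sqrt d-\theta R/2}.\qquad∎$$

**Proof of Theorem 1(b).** Keep the normalization of Section 4, and take $\alpha=hM^2$ small. Set
$$K=\sqrt{c_1/h},\qquad R=\sqrt d\,(K/M-1)\ge c\sqrt{d/\alpha},\qquad \tilde U(x)=\inf_y\{U(y)+K|x-y|\}.$$
Then $\tilde U$ is convex and $K$-Lipschitz, and $\tilde U\le U$. It equals $U$ on $\{|x|\le R\}$, because $|b|\le K$ there. Consequently
$$|\tilde b|\le w:=M(1+|\hat x|/\sqrt d)\le K.$$
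Radial derivatives of $\tilde U$ increase along rays, so $x\cdot\tilde b\ge\hat x\cdot\tilde b\ge|\hat x|^2$. In particular $|\tilde Tx|^2\le|x|^2+h$.

Inequality (17) gives $\||\hat x|f\|\le\sqrt d\,\|f\|+2\|\nabla f\|$. Therefore
$$\|wf\|\le2M(\|f\|+\|\nabla f\|),\qquad\|w^2\|\le6M^2 .$$
It follows that $p:=\tilde\pi(|x|\ge R)\le36M^4/K^4\le C\alpha^2$. Since $d\pi/d\tilde\pi\le(1-p)^{-1}$, we get $\chi^2(\pi|\tilde\pi)\le C\alpha^2$.

By (F2) and (F3), $C_P(\tilde\pi)\le C$. By (F1), $W_2(\pi,\tilde\pi)\le C\alpha$. Under $\tilde\pi$, the median of $|x|$ is at most $2\sqrt d$ and its variance is at most $C$, so $\tilde\pi(|x|)\le C\sqrt d$.

Proposition 6 and Lemma 8 now apply with absolute constants. They give
$$W_2(\pi_h,\pi)\le W_2(\pi_h,\tilde\mu)+W_2(\tilde\mu,\tilde\pi)+W_2(\tilde\pi,\pi)\le Ce^{-c/\sqrt\alpha}+C\alpha\le C'\alpha.\qquad∎$$

**Proof of Corollary 2.** Normalize $m=1$ and $x^*=0$, and let $\ell(x)=G+L|x|$. Optimality of $0$ gives $|\nabla F(0)|\le G$, so $|\nabla F|\le\ell$. The Moreau envelope satisfies
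$$|\nabla\varphi_\lambda|\le\ell,\qquad 0\le q:=\varphi-\varphi_\lambda\le\lambda\ell^2/2 .$$

(a) The minimizer $x_\lambda$ of $F+\varphi_\lambda$ satisfies $|x_\lambda|^2/2\le U(x_\lambda)-U(0)\le q(x_\lambda)$. So $|x_\lambda|\le1$ when $\lambda M^2$ is small. Thus $F+\varphi_\lambda$ satisfies (A) with parameter at most $4M$, and Theorem 1 gives the first bound.

Integration by parts and strong convexity give $\pi^\lambda(|x-x_\lambda|^4)\le d(d+2)$. Hence $\pi^\lambda(q^2)\le C\lambda^2M^4$, and
$$\chi^2(\pi|\pi^\lambda)=\operatorname{Var}_{\pi^\lambda}(e^{-q})/\pi^\lambda(e^{-q})^2\le C\lambda^2M^4 .$$
Now (F1) and (F2) give the second bound.

(b) Let $p=\operatorname{prox}_{h\varphi}=I-h\nabla\varphi_h$, which is $1$-Lipschitz. The points $Y_k$ to which the scheme applies $p$ satisfy
$$Y_{k+1}=\Xi(Y_k)+\sqrt{2h}Z_{k+1},\qquad\Xi=(I-h\nabla F)\circ p.$$
The map $\Xi$ is $(1-h)$-Lipschitz. So this chain has an invariant law $\nu$ with finite second moment, and $\pi_h^{\rm prox}=p_\#\nu$.

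For MYULA with $\lambda=h$, the deterministic step is $p-h\nabla F$, which differs from $\Xi$ by at most $h^2L\ell$. Put $\mu=\pi_{h,h}$. Then $\|\ell\|_{L^2(\mu)}\le CM$ by the moment bound in Section 4. Coupling with equal noise gives
$$W_2(\mu,\nu)\le(1-h)W_2(\mu,\nu)+Ch^2LM .$$
Therefore $W_2(p_\#\nu,\mu)\le W_2(\nu,\mu)+h\|\ell\|_{L^2(\mu)}\le ChM^2$. Part (a) completes the proof. ∎

## 6. Nonconvex potentials: upper bounds and expansion in Theorem 3

In this section constants may depend on $a,A,d$, and $h$ is small.

**Step 1: mixing.** This step is the standard Harris argument [14]. We have $|Tx|^2\le(1-ah)|x|^2+Ch$, so $Q^k\mathcal V\le e^{-ahk}\mathcal V+C$.

Let $n=\lceil1/h\rceil$ and $\gamma_x=N(x,2nhI)$. The chain rule for relative entropy, applied to the driftless walk and the chain, gives
$$\mathrm{KL}(\gamma_x|\delta_xQ^n)\le\frac h4\sum_{k<n}\mathbb E|b(x+\sqrt{2kh}\,Z)|^2\le C\mathcal V(x).$$
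Hence $\gamma_x(O)\log(1/Q^n(x,O))\le C\mathcal V(x)+\log2$ for every Borel set $O$.

For $x,y$ in a bounded set, $\gamma_x(O)+\gamma_y(O^c)$ is bounded below, uniformly in $O$ and $h$. The same then holds for $Q^n(x,O)+Q^n(y,O^c)$. So on that set $d_{TV}(\delta_xQ^n,\delta_yQ^n)$ is bounded away from $1$, uniformly in $h$.

Consider the cost $1_{x\ne y}(1+\theta\mathcal V(x)+\theta\mathcal V(y))$ with $\theta>0$ small. Under a maximal coupling of the $n$-step laws, it contracts by a factor below one that is independent of $h$. This follows from the drift bound when $\mathcal V(x)+\mathcal V(y)$ is large, and from the overlap bound otherwise. The cost is comparable to $\rho^2$, and fewer than $n$ steps with equal noise increase its mean by a bounded factor. This proves (13). Existence of $\pi_h$ and the mixing bound follow as in Section 4.

**Step 2: truncation.** Let $R=h^{-1/4}$ and
$$\tilde U(x)=U(\hat x)+aR(|x|-R)_+,\qquad w=(1+a+A)(1+|\hat x|).$$
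Then $|\tilde b|\le w\le K=O(h^{-1/4})$. Both $x\cdot\tilde b$ and $\hat x\cdot\tilde b$ are at least $a|\hat x|^2-A$, so $|\tilde Tx|^2\le|x|^2+Ch$. Integration along rays gives $U(x)-U(0)\ge a|x|^2/4-C$, and therefore
$$\int(1+|x|)^6\,|\pi-\tilde\pi|\,dx\le Ce^{-cR},\qquad W_2(\pi,\tilde\pi)\le Ce^{-cR}.\tag{18}$$
From now on, norms and the objects of Section 2 refer to $\tilde U$.

By (17), $\|wf\|\le C(\|f\|+\|\nabla f\|)$. For a large fixed $r_0$ this implies
$$\|f\|^2\le2\|f1_{|x|\le r_0}\|^2+\|\nabla f\|^2.$$
The Poincaré inequality on that ball then gives $C_P(\tilde\pi)\le C$.

Let $f=\mathcal L\psi$ with $\tilde\pi(\psi)=0$. Then $\|\nabla\psi\|+\|w\psi\|\le C\|f\|$. For $j=1,2$, test the equation against $w^{2j}\psi$, and apply (17) to $w^j\psi$. This gives
$$\|w^j\nabla\psi\|^2\le\|w^{j-1}f\|\,\|w^{j+1}\psi\|+C\|w^j\psi\|\,\|w^j\nabla\psi\|,$$
$$\|w^{j+1}\psi\|\le C(\|w^j\psi\|+\|w^j\nabla\psi\|).$$
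By induction, $\|w^j\nabla\psi\|+\|w^{j+1}\psi\|\le C\|w^{j-1}f\|$. Now (6), with the weights $\tilde\pi$ and $w^2\tilde\pi$, yields
$$\|\nabla^2\psi\|\le C\|f\|,\qquad\|w\nabla^2\psi\|\le C\|wf\|.\tag{19}$$
Since $hK^2\to0$, Proposition 5 applies with $\Lambda\le C$. Write $\tilde\mu=g\tilde\pi$.

**Step 3: a cancellation for gradient drifts.** On $L^2(dx)$, the operator $B$ is convolution with $k_h(z)=h^{-d/2}k(z/\sqrt h)$, where $k$ has Fourier transform $|\xi|^2/(e^{|\xi|^2}-1)$. This function extends holomorphically to $|\operatorname{Im}\xi|\le1$ with Gaussian decay. So $k$ is even, and
$$|k(y)|\le Ce^{-|y|},\qquad\int k=1,\qquad\int k(y)\,y\otimes y\,dy=I .$$
Translation by $z$ has norm at most $e^{K|z|/2}$ on $L^2(\tilde\pi)$. The convolution formula therefore extends from $C_c^\infty$ to that space.

Let $v=\nabla\psi$ and $\delta=\tilde U(x+z)-\tilde U(x)$. Symmetrizing under $(x,z)\mapsto(x+z,-z)$ gives
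$$\Theta(\psi)=\frac12\iint k_h(z)(1-e^{-\delta})\big[(\tilde b\cdot v)(x+z)-(\tilde b\cdot v)(x)\big]\,\tilde\pi(dx)\,dz .$$
The bracket equals $\nabla_x\delta\cdot v(x)+\tilde b(x+z)\cdot(v(x+z)-v(x))$. Also,
$$(1-e^{-\delta})\nabla_x\delta=\nabla_x(e^{-\delta}-1+\delta).$$
Integrating this term by parts, we obtain
$$\Theta(\psi)=\frac12\iint k_h(z)\Big[(1-e^{-\delta})\,\tilde b(x+z)\cdot\big(v(x+z)-v(x)\big)-(e^{-\delta}-1+\delta)f(x)\Big]\tilde\pi(dx)\,dz.\tag{20}$$

We have the bounds
$$|\delta|\le|z|\min\{K,w(x)(1+|z|)\},\qquad|\tilde b(x+z)|\le w(x)(1+|z|),$$
$$\|v(\cdot+z)-v\|\le|z|e^{K|z|/2}\|\nabla^2\psi\|.$$
Since $\|w^2\|\le C$, (19) shows that the $x$-integral of the bracket in (20) is at most
$$C|z|^2(1+|z|)^2e^{2K|z|}\|f\|\tag{21}$$
in absolute value. For $K\sqrt h\le1/4$ this gives $|\Theta(\psi)|\le Ch\|f\|$.

By (9), (19) and (F1), we get $W_2(\tilde\mu,\tilde\pi)\le Ch$. Lemma 8 and (18) then give $W_2(\pi_h,\pi)\le Ch$.

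**Step 4: the leading term.** For $f=\mathcal L\psi\in L^2(\tilde\pi)$, define the linear functional
$$\mathcal E_h(f)=h^{-1}\Theta(\psi)-\tilde\pi(S\psi)+h^{-1}\langle g-1,\mathcal R\psi\rangle+\tfrac14\tilde\pi(|\tilde b|^2f).$$
The preceding estimates give $|\mathcal E_h(f)|\le C\|wf\|$.

First fix $\psi\in C_c^\infty$. For small $h$, we have $f=\mathcal L_U\psi:=\Delta\psi-b\cdot\nabla\psi$. Substitute $z=\sqrt h\,y$ in (20). For fixed $y$, the integrand is supported in a fixed compact set. There $\delta/\sqrt h\to b\cdot y$ boundedly a.e., and $b(\cdot+\sqrt h\,y)\to b$ in $L^2$. The bound (21) dominates in $y$, so
$$h^{-1}\Theta(\psi)\to\tfrac12\pi(\nabla^2\psi[b,b])-\tfrac14\pi(|b|^2f).$$
Since $B\nabla^2\psi\to\nabla^2\psi$ uniformly, $\tilde\pi(S\psi)\to\frac12\pi(\nabla^2\psi[b,b])$. The identity $(B-I)\nabla\psi=hD\Delta\nabla\psi$ and (7) give $\|\mathcal R\psi\|=O(h)$, while $\|g-1\|\to0$. Thus $\mathcal E_h(\mathcal L_U\psi)\to0$.

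Next, $\mathcal L_UC_c^\infty$ is dense among the functions of $\pi$-mean zero in $L^2((1+|x|)^2\pi)$. To see this, let $u\in L^2((1+|x|)^{-2}\pi)$ satisfy $\pi(u\,\mathcal L_U\psi)=0$ for all $\psi\in C_c^\infty$. Then $\Delta(u\pi)=-\operatorname{div}(bu\pi)$, so $u\in H^1_{\rm loc}$. Test the equation against $\zeta_r^2u$, where $\zeta_r$ is a standard cutoff at radius $r$. This gives
$$\pi(\zeta_r^2|\nabla u|^2)\le4\pi(|\nabla\zeta_r|^2u^2)\to0\qquad(r\to\infty).$$
So $u$ is constant, which proves the density claim.

Let $f\in C_b^2$. The density claim, the uniform bound on $\mathcal E_h$ and (18) imply $\mathcal E_h(f-\tilde\pi(f))\to0$. Lemma 4(b) gives $\tilde\pi(\tilde b\cdot D\nabla f)\to\frac12\pi(b\cdot\nabla f)$. By (8), the limit (2) holds for $\tilde\mu(f)-\tilde\pi(f)$. By Lemma 8 and (18), this quantity differs from $\pi_h(f)-\pi(f)$ by $o(h)$. This proves (2).

## 7. Lower bounds

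**The order is exactly $h$ for every potential.** Let $u=\sqrt\pi$ and $I_\pi=\pi(|b|^2)$. The right side of (2) equals
$$-\int\nabla u\cdot\nabla(uf)\,dx+\frac{I_\pi}4\int u\,(uf)\,dx .$$
If this vanished for all $f\in C_c^\infty$, it would vanish for all compactly supported $f\in H^1$. Since $u$ is positive and locally Lipschitz, we would get $\Delta u+\frac14I_\pi u=0$. The Fourier transform shows that no nonzero $u\in L^2(dx)$ solves this equation.

So the limit (2) is nonzero for some $f\in C_c^\infty$. Since $|\pi_h(f)-\pi(f)|\le\operatorname{Lip}(f)\,W_2(\pi_h,\pi)$, the proof of Theorem 3 is complete. ∎

**The factor $M^2$ is necessary.** On $\mathbb R^2$, for $G\ge1$, let
$$U(x)=\tfrac12|x|^2+\max(G|x_1|,x_2).$$
Then (A) holds with $x^*=0$, $m=L=1$ and $M=G+\sqrt2$. As $G\to\infty$, the law of $(s,t)=(Gx_1,x_2)$ under $\pi$ converges in total variation to
$$\pi_\infty\propto\exp\big(-t^2/2-\max(|s|,t)\big).$$
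A direct integration gives $\pi_\infty(|s|>t\mid t)=1/(1+t_+)$.

Take $f=\tanh x_2$. Then $\pi(b\cdot\nabla f)=\pi(\Delta f)$ is bounded. Also $\pi(|x|^2)\le2$, and a.e.
$$|b|^2/G^2=1_{|s|>t}+O((1+|x|^2)/G).$$
Hence the right side of (2), divided by $G^2$, tends to
$$-\tfrac14\operatorname{Cov}_{\pi_\infty}\big((1+t_+)^{-1},\tanh t\big).$$
This is positive, because the first function is nonincreasing and nonconstant, and the second is strictly increasing. Therefore $\liminf_{h\to0}W_2(\pi_h,\pi)/h\ge cM^2$ for all large $G$, matching Theorem 1(b).
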